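\documentclass[11pt,reqno]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of homogenization with divergence-free drifts]
{A short proof of stochastic homogenization for stable-like processes
with divergence-free drifts}
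\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Yin that a stable-like
operator with an unbounded divergence-free drift in an ergodic environment
homogenizes to a multiple of the fractional Laplacian. The jump part is
handled by dominated convergence in the range of the jumps, and the drift by
one pointwise inequality between Fourier transforms.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}

Stochastic homogenization asks which deterministic equation governs a random
medium on large scales. For elliptic operators in divergence form the answer
goes back to Kozlov \cite{Koz} and to Papanicolaou and Varadhan \cite{PV}, and
rests on correctors. Osada \cite{O} treated diffusions in incompressible random
flows with bounded stream functions. Moment conditions replaced boundedness in
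the work of Oelschl\"ager \cite{Oe}, Fannjiang and Papanicolaou \cite{FP}, and
Fehrman \cite{Fe}. In these results the flow contributes to the effective
diffusivity.

For jump kernels of stable type, correctors are not needed. Kassmann,
Piatnitski and Zhizhina \cite{KPZ} homogenized such operators with bounded
coefficients of product form, and Chen, Chen, Kumagai and Wang \cite{CCKW}
allowed degenerate and unbounded coefficients. Bellido and Evgrafov \cite{BE}
showed that, for uniformly elliptic coefficients, non-local $H$-convergence is
equivalent to their weak-$*$ convergence. Jin, Huo, Ma and Zhang \cite{JHMZ}
recently considered more general singular kernels. These four papers have no
drift term.

Chen and Yin \cite{CY} added a divergence-free drift with square integrable
stream functions and proved that it disappears in the limit. (The later work
of Chen, Wang and Yin \cite{CWY} concerns jumps with a finite second moment,
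where the limit is Brownian.) The proof in \cite{CY} has three parts.
Solutions are built by adding viscosity and truncating the stream functions.
The jump form is cut into short, intermediate and long jumps, which are
estimated separately, with a lemma from \cite{CCKW} for the middle piece and
an iterated limit at the end. The drift is controlled by estimating the
$W^{1-\alpha/2,2}$ norm of localized stream functions, which takes fractional
energies on the probability space, product estimates and tail estimates.
\emph{Our aim is to prove the same theorem without any of these devices.}

Two observations make this possible. First, the stable kernel is a
superposition of indicator functions of balls. For each ball the limit is that
of a weakly convergent sequence paired with a strongly convergent one, and a
single integrable majorant covers all radii. Second, the drift applied to a
test function is bounded in $L^2$ and is also $\e$ times the divergence of a
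field bounded in $L^2$. These two facts alone give the required decay.

The compactness scheme and the use of Parseval's identity for the drift are
taken from \cite{CY}, where the rate in \eqref{drift} is also obtained. The
weak convergence of product coefficients is the mechanism of
\cite{KPZ,CCKW,JHMZ}, and the two elementary bounds behind \eqref{test} have
counterparts in \cite{CCKW}. The superposition formula is the usual layer-cake
identity, and writing the drift in divergence form is classical \cite{O,FP}.
The existence proof is a Galerkin version of an argument of Lions \cite{L}.
Our contribution is the way these tools are combined. No lemma of \cite{CY} or
\cite{CCKW} is used. We quote only the ergodic theorem and textbook facts about
$W^{\alpha/2,2}(\R^d)$, stated below.

\subsection{Framework}

Fix $d\ge1$ and $\alpha\in(0,2)$. We write $B_r=\{x\in\R^d:|x|<r\}$, and
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of
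$L^2(\R^d)$. The unitary Fourier transform of $v$ is $\widehat v$.

Let $(\tau_x)_{x\in\R^d}$ be a jointly measurable, measure preserving and
ergodic group of transformations of a probability space $(\Omega,\FF,\Pp)$.
Let $\HH_1$ consist of those $F\in L^2(\Omega)$ for which the limits
\[
D_lF=\lim_{h\downarrow0}h^{-1}\big(F\circ\tau_{-he_l}-F\big),
\qquad 1\le l\le d,
\]
exist in $L^2(\Omega)$. Since the generators $D_l$ are closed, this space
contains the space $\HH_1$ of \cite{CY}.

\begin{assumption}\label{a1}
The random variable $\tilde\mu$ belongs to $L^2(\Omega)$, and
$\tilde\mu\ge\theta_0$ for a constant $\theta_0>0$.
\end{assumption}

\begin{assumption}\label{a2}
The drift $\tilde b:\Omega\to\R^d$ is given by
$\tilde b_j=\sum_{l}D_l\tilde H_{jl}$, where
$\tilde H_{jl}=-\tilde H_{lj}\in\HH_1$ for $1\le j,l\le d$.
\end{assumption}

Put $m=\Ee[\tilde\mu]$ and, suppressing $\w$ from the notation,
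\[
\mu_\e(x)=\tilde\mu(\tau_{x/\e}\w),\qquad
b^\e(x)=\tilde b(\tau_{x/\e}\w),\qquad
H^\e(x)=\tilde H(\tau_{x/\e}\w).
\]
The ergodic theorem \cite[Theorem 7.2]{JKO} says that if $F\in L^p(\Omega)$
with $1\le p<\infty$, then for almost every $\w$ the functions
$x\mapsto F(\tau_{x/\e}\w)$ converge weakly in $L^p_{loc}(\R^d)$ to $\Ee[F]$
as $\e\to0$. There is therefore a set $\Omega_0$ of probability one on which,
for some $M=M(\w)<\infty$ and all $\e\in(0,1)$,
\begin{gather}
\mu_\e\rightharpoonup m\quad\text{weakly in }L^2_{loc}(\R^d)
 \text{ as }\e\to0,\label{weak}\\
\int_{B_r}\big(\mu_\e+\mu_\e^2+|b^\e|^2+|H^\e|^2\big)\,dx\le Mr^d
 \quad\text{for all }r\ge1,\label{growth}\\
b^\e_j=-\e\sum_{l}\partial_lH^\e_{jl}
 \quad\text{in the sense of distributions.}\label{stream}
\end{gather}
For \eqref{growth}, apply the theorem with $p=1$ to
$F=\tilde\mu+\tilde\mu^2+|\tilde b|^2+|\tilde H|^2$. The function
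$\rho\mapsto\rho^{-d}\int_{B_\rho}F(\tau_x\w)\,dx$ is continuous on
$[1,\infty)$ and has a finite limit, so it is bounded; now take $\rho=r/\e$.
For \eqref{stream}, let $F\in\HH_1$ and $\varphi\in C_c^\infty(\R^d)$. Moving
the difference quotient onto $\varphi$ gives
$\int(D_lF)(\tau_x\w)\varphi\,dx=\int F(\tau_x\w)\partial_l\varphi\,dx$ almost
surely, and countably many $\varphi$ suffice.

From now on $\w\in\Omega_0$ is fixed and the argument is deterministic. With
$\delta v(x,y)=v(x)-v(y)$, define
\[
\EE_0^\e(v,w)=\frac12\iint\delta v\,\delta w\,
 \frac{\mu_\e(x)\mu_\e(y)}{|x-y|^{d+\alpha}}\,dx\,dy .
\]
This form is finite on $C_c^1(\R^d)$, by \eqref{layer} and \eqref{test} below,
which need only \eqref{growth}. Let $\FF_0^\e\subset L^2(\R^d)$ be the closure
of $C_c^1(\R^d)$ for the norm $(\EE_0^\e(v,v)+\|v\|^2)^{1/2}$. Given
$\lambda>0$ and $f\in L^2(\R^d)$, the resolvent equation for
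$u_\e\in\FF_0^\e$ is
\begin{equation}\label{eq}
\EE_0^\e(u_\e,g)-\e^{1-\alpha}\ip{u_\e}{b^\e\cdot\nabla g}
+\lambda\ip{u_\e}{g}=\ip fg\qquad\text{for all }g\in C_c^1(\R^d).
\end{equation}
By Proposition \ref{exist} below, it has solutions satisfying
\begin{equation}\label{energy}
\sup_{\e\in(0,1)}\big(\EE_0^\e(u_\e,u_\e)+\|u_\e\|^2\big)<\infty .
\end{equation}

The limit operator is
\[
\bar Lv(x)=\mathrm{p.v.}\int\big(v(x+z)-v(x)\big)\frac{m^2}{|z|^{d+\alpha}}\,dz .
\]
Its symbol is $-\kappa|\xi|^\alpha$, where
$\kappa=m^2\int(1-\cos z_1)|z|^{-d-\alpha}\,dz$. Its form $\bar\EE$ is
$\EE_0^\e$ with $\mu_\e$ replaced by $m$, and
$\bar\EE(v,v)=\kappa\int|\xi|^\alpha|\widehat v|^2\,d\xi$ by Plancherel's
theorem. Thus $\bar\EE+\lambda\ip{\cdot}{\cdot}$ is an equivalent inner product
on $W^{\alpha/2,2}(\R^d)$. We use that $C_c^\infty(\R^d)$ is dense in this
space, and that its bounded sets are relatively compact in $L^2_{loc}(\R^d)$
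\cite[Theorems 2.4 and 7.1]{DPV}. The unique $L^2$ solution of
$\lambda\bar u-\bar L\bar u=f$ has Fourier transform
$\widehat f/(\lambda+\kappa|\xi|^\alpha)$. It is therefore the only element of
$W^{\alpha/2,2}(\R^d)$ such that
\begin{equation}\label{limit}
\bar\EE(\bar u,g)+\lambda\ip{\bar u}{g}=\ip fg
\qquad\text{for all }g\in C_c^\infty(\R^d).
\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $\w\in\Omega_0$,
$\lambda>0$ and $f\in L^2(\R^d)$. Every family $(u_\e)$ of solutions of
\eqref{eq} with the bound \eqref{energy} satisfies
\[
\lim_{\e\to0}\int_O|u_\e-\bar u|^2\,dx=0
\qquad\text{for every bounded measurable }O\subset\R^d .
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{CY}. That result concerns
$f\in C_c^1(\R^d)$ and a family of solutions of \eqref{eq} which is
constructed together with the bound \eqref{energy}. It also assumes that
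$x\mapsto D_l\tilde H_{jl}(\tau_x\w)$ is continuous and that the jump kernel
satisfies a local integrability condition; we need neither hypothesis.
Uniqueness for \eqref{eq} is not used or claimed. For diffusions with unbounded
incompressible drifts it can fail \cite{Z}.
\end{remark}

\section{Existence of a solution of \eqref{eq}}

This section serves only to show that the families in Theorem \ref{main} exist.

\begin{proposition}\label{exist}
For each $\e\in(0,1)$, equation \eqref{eq} has a solution $u_\e\in\FF_0^\e$
with $\EE_0^\e(u_\e,u_\e)+\lambda\|u_\e\|^2\le\lambda^{-1}\|f\|^2$.
\end{proposition}

\begin{proof}
Give $\FF_0^\e$ the inner product $Q=\EE_0^\e+\lambda\ip{\cdot}{\cdot}$. The
ball $K=\{v:Q(v,v)\le\lambda^{-1}\|f\|^2\}$ is weakly compact. For each
$g\in C_c^1(\R^d)$ we have $b^\e\cdot\nabla g\in L^2(\R^d)$, so the elements of
$K$ that satisfy \eqref{eq} for this $g$ form a weakly closed set. It is enough
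to show that finitely many of these sets always intersect.

Let $W\subset C_c^1(\R^d)$ be a finite-dimensional subspace. By \eqref{stream}
and antisymmetry, $\dv b^\e=0$, and hence
$\ip{g}{b^\e\cdot\nabla g}=\frac12\int b^\e\cdot\nabla(g^2)\,dx=0$ for
$g\in W$. The bilinear form on the left of \eqref{eq} thus agrees with $Q$ on
the diagonal of $W\times W$, and so is non-degenerate on $W$. Consequently some
$v\in W$ satisfies \eqref{eq} for all $g\in W$. Taking $g=v$ gives
$Q(v,v)=\ip fv\le\lambda^{-1/2}\|f\|\,Q(v,v)^{1/2}$, so $v\in K$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\bar\EE(u_\e,u_\e)\le(m/\theta_0)^2\EE_0^\e(u_\e,u_\e)$, the family
$(u_\e)$ is bounded in $W^{\alpha/2,2}(\R^d)$. Every sequence $\e\to0$
therefore has a subsequence along which $u_\e$ converges to some $u$, weakly in
$W^{\alpha/2,2}(\R^d)$ and strongly in $L^2_{loc}(\R^d)$. It suffices to show
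that $u$ satisfies \eqref{limit}, for then $u=\bar u$.

Fix $g\in C_c^\infty(\R^d)$ supported in $B_R$, with $R\ge1$. Clearly
$\ip{u_\e}{g}\to\ip ug$, so only the first two terms of \eqref{eq} need
attention. Limits are taken along the subsequence, and the constants $C$ do not
depend on $\e$ or $r$.

\medskip
\noindent\textbf{Step 1.} We show that $\EE_0^\e(u_\e,g)\to\bar\EE(u,g)$.
For $r>0$ let
\[
A_r^\e(v,w)=\iint_{|x-y|<r}\delta v\,\delta w\,\mu_\e(x)\mu_\e(y)\,dx\,dy,
\]
and define $\bar A_r$ in the same way with $m$ in place of $\mu_\e$. Since
$t^{-d-\alpha}=(d+\alpha)\int_t^\infty r^{-d-\alpha-1}\,dr$, the
Fubini--Tonelli theorem gives
\begin{equation}\label{layer}
\EE_0^\e(v,w)=\frac{d+\alpha}2\int_0^\infty A_r^\e(v,w)\,
\frac{dr}{r^{d+\alpha+1}}
\end{equation}
when $v=w$, or when both functions have finite energy. The same formula relates
$\bar\EE$ to $\bar A_r$. We apply dominated convergence in $r$.

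Fix $r$ and put $B=B_{R+r}$. The bounded function
$\mathbf 1_{\{|x-y|<r\}}\,\delta g$ vanishes outside $B\times B$. In
$L^2(B\times B)$ we have $\delta u_\e\to\delta u$ strongly and
$\mu_\e(x)\mu_\e(y)\rightharpoonup m^2$ weakly. Indeed, the latter sequence is
bounded, and by \eqref{weak} it converges when tested against products
$\varphi_1(x)\varphi_2(y)$, whose span is dense. Hence
$A_r^\e(u_\e,g)\to\bar A_r(u,g)$.

For the majorant, \eqref{energy} gives
\begin{equation}\label{sol}
A_r^\e(u_\e,u_\e)\le2r^{d+\alpha}\EE_0^\e(u_\e,u_\e)\le Cr^{d+\alpha}.
\end{equation}
Moreover $|\delta g|\le C(1\wedge|x-y|)$, and $\delta g=0$ unless $x$ or $y$
lies in $B_R$. By symmetry,
\begin{equation}\label{test}
A_r^\e(g,g)\le C(1\wedge r)^2\iint_{|x|<R,\ |x-y|<r}\mu_\e(x)\mu_\e(y)\,dx\,dy
\le C(1\wedge r)^2r^d .
\end{equation}
The last inequality follows from \eqref{growth}. For $r\le1$ the double
integral is at most $|B_r|\int_{B_{R+1}}\mu_\e^2$, because
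$2\mu_\e(x)\mu_\e(y)\le\mu_\e(x)^2+\mu_\e(y)^2$. For $r>1$ it is at most
$\int_{B_R}\mu_\e\cdot\int_{B_{R+r}}\mu_\e$. By \eqref{sol}, \eqref{test} and
the Cauchy--Schwarz inequality,
\[
\frac{|A_r^\e(u_\e,g)|}{r^{d+\alpha+1}}\le C\,\frac{1\wedge r}{r^{1+\alpha/2}} .
\]
The right side is integrable on $(0,\infty)$ because $0<\alpha<2$, and Step 1
follows.

\medskip
\noindent\textbf{Step 2.} We show that
\begin{equation}\label{drift}
\e^{1-\alpha}\,|\ip{u_\e}{b^\e\cdot\nabla g}|\le C\e^{1-\alpha/2}.
\end{equation}
Put $\psi=b^\e\cdot\nabla g$ and $V_l=\sum_jH^\e_{jl}\,\partial_jg$. By
\eqref{growth}, $\|\psi\|+\|V\|\le C$. Antisymmetry gives
$\sum_{j,l}H^\e_{jl}\,\partial_j\partial_lg=0$, so \eqref{stream} yields
$\psi=-\e\dv V$. Thus $|\widehat\psi|\le\e|\xi|\,|\widehat V|$, and therefore
\[
|\widehat\psi(\xi)|\le(\e|\xi|)^{\alpha/2}
\big(|\widehat\psi(\xi)|+|\widehat V(\xi)|\big).
\]
This is trivial if $\e|\xi|\ge1$, and otherwise follows from
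$\e|\xi|\le(\e|\xi|)^{\alpha/2}$. By Parseval's identity and the
Cauchy--Schwarz inequality,
\[
|\ip{u_\e}{\psi}|\le\e^{\alpha/2}
\Big(\int|\xi|^\alpha|\widehat u_\e|^2\,d\xi\Big)^{1/2}\big(\|\psi\|+\|V\|\big)
\le C\e^{\alpha/2},
\]
which is \eqref{drift}.

\medskip
By Steps 1 and 2, letting $\e\to0$ in \eqref{eq} gives
$\bar\EE(u,g)+\lambda\ip ug=\ip fg$. Hence $u=\bar u$.
\end{proof}

\end{document}
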